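\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PT}{\mathsf P}
\newcommand{\NC}{\mathsf{NC}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nae}{nae}

\title{Bisimilarity is P-complete on planar\\ and on narrow transition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

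\begin{document}
\maketitle

\begin{abstract}
Bisimilarity of finite transition systems is $\PT$-complete, while on trees
it can be decided in logarithmic space. We determine its complexity in three
intermediate cases. Our main result is that strong bisimilarity is
$\PT$-complete on planar systems, even if they are acyclic, have one action
and have maximum degree four. Hence it is $\PT$-complete on every
minor-closed class of unbounded tree-width. We also show that, in the
presence of silent steps, bounded tree-width does not help: weak and
branching bisimilarity are $\PT$-complete on subgraphs of the $2\times N$
grid. Finally, strong bisimilarity is $\PT$-complete on systems of linear
clique-width at most five.
\end{abstract}

\section{Introduction}

Bisimilarity is the standard way of saying that two states of a transition
system behave alike: every step of one can be answered by a step of the
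other, so that the resulting states again behave alike. On finite systems it
is computed in polynomial time by partition
refinement~\cite{KS1990,PT1987}. Balc\'azar, Gabarr\'o and
S\'antha~\cite{BGS1992} proved that it is $\PT$-complete. So, unless
$\NC=\PT$, it cannot be decided in polylogarithmic time with polynomially
many processors.

Which restrictions on the underlying graph remove this obstacle? Ganardi,
G\"oller and Lohrey~\cite{GGL2018} answered a question from~\cite{BGS1992}
by showing that bisimilarity of trees can be decided in logarithmic space,
and they asked what happens for bounded tree-width. We settle three other
cases: planar systems, systems of bounded tree-width with silent steps, and
systems of bounded clique-width. To our knowledge none of them was known to
be in $\NC$ or to be $\PT$-hard. The question about strong bisimilarity on
bounded tree-width is not treated here.

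\begin{theorem}\label{thm:planar}
Strong bisimilarity is $\PT$-complete on planar systems. This remains true
for acyclic systems with one action, out-degree at most three and maximum
degree at most four.
\end{theorem}

The graphs that exclude a fixed planar graph as a minor have bounded
tree-width~\cite{RS1986}. A minor-closed class of unbounded tree-width
therefore contains all planar graphs, and we obtain the following.

\begin{corollary}\label{cor:minor}
Let $\mathcal C$ be a minor-closed class of graphs of unbounded tree-width.
Strong bisimilarity is $\PT$-complete on the systems whose underlying graph
lies in $\mathcal C$.
\end{corollary}

Weak and branching bisimilarity are the two usual variants that disregard a
silent action $\tau$. For them, hardness sets in on much simpler graphs.

\begin{theorem}\label{thm:weak}
Weak bisimilarity and branching bisimilarity are $\PT$-complete on systems
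with one visible action whose underlying graph is a subgraph of a
$2\times N$ grid. Every relation between these two is $\PT$-hard on such
systems.
\end{theorem}

These graphs are outerplanar, have maximum degree at most three, and have
path-width at most two. The same construction deals with strong bisimilarity
on dense systems.

\begin{theorem}\label{thm:dense}
Strong bisimilarity is $\PT$-complete on systems with one action that are
obtained from a disjoint union of directed paths by adding all transitions
from one set of states to another, disjoint, set of states. In particular it
is $\PT$-complete on systems of linear clique-width at most five.
\end{theorem}

\medskip
The obvious way to try to prove Theorem~\ref{thm:planar} is to apply the
reduction of~\cite{BGS1992} to a planar circuit. But that reduction starts
from monotone circuits, and monotone planar circuits can be evaluated in
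$\NC$~\cite{Yang1991,DK1995}. Monotonicity is hard to avoid if a bit is
represented by whether two states are bisimilar, since more bisimilar
successors can only give more bisimilar states. We therefore represent a bit
by the behaviour of a single state, which is one of two fixed hereditarily
finite sets. We choose these sets so that one gadget tests whether its
arguments are all equal. This test is not monotone, and it lets wires cross.
The gadget must be supplied with the two fixed sets, which are exponentially
large as trees. We build them by a planar system of linear size, and each
gate receives its own copies.

Theorems~\ref{thm:weak} and~\ref{thm:dense} rest on a membership test. A
state that has all the options of a state $r$, and one more, is equivalent to
$r$ exactly when $r$ can already match the additional option. We give $r$ one
option for each rule of a monotone circuit, and we address the gates by
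lengths of paths. The wiring of the circuit is then stored in these lengths
and does not show in the shape of the graph.

\subsection*{Related work}
The closest earlier results are those of~\cite{BGS1992} and~\cite{GGL2018}.
Comparing the gates of a layered circuit with two reference states for each
layer goes back to~\cite{BGS1992}. There the circuit is monotone and the
reference states are shared by all gates of a layer. The crossing of two
wires by three exclusive-or gates is the standard device behind the
$\PT$-completeness of planar circuit evaluation, due to
Goldschlager~\cite{Goldschlager1977}.

Besides their result on trees, Ganardi, G\"oller and Lohrey prove that
bisimilarity is in $\mathsf{AC}^1$ if just one of the two systems is a tree.
Proposition~\ref{prop:planar} shows that it is $\PT$-hard if one system is
planar and the other is planar of path-width at most three. They also prove
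that the simulation preorder is $\PT$-complete on bounded path-width.
Theorem~\ref{thm:weak} is a result of this kind for bisimulation
equivalences. The membership test in its proof is an instance of the familiar
absorption laws of process algebra~\cite{Milner1989,GW1996}.

Sawa and Jan\v car~\cite{SJ2005} extended the theorem of~\cite{BGS1992} to
all relations between bisimilarity and trace inclusion, without the
structural restrictions considered here. Groote, Martens and
de~Vink~\cite{GMV2022} prove linear lower bounds on the parallel time of
algorithms that work by partition refinement.

\subsection*{Organisation}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:planar} proves
Theorem~\ref{thm:planar}, and Section~\ref{sec:narrow}, which is independent
of it, proves Theorems~\ref{thm:weak} and~\ref{thm:dense}.
Section~\ref{sec:questions} states two questions.

\section{Preliminaries}\label{sec:prelim}

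A \emph{system} is a finite set of states with a set of transitions
$s\xrightarrow{\alpha}s'$, labelled by actions. Our constructions use one
visible action $a$ and the silent action $\tau$. A system is
\emph{unlabelled} if every transition has the action $a$, and then we write
$s\to s'$. The \emph{underlying graph} is the simple undirected graph in
which two distinct states are adjacent if there is a transition between them.
Planarity, maximum degree, tree-width and path-width refer to this graph.

An unlabelled system has \emph{linear clique-width} at most $k$ if it can be
built from the empty system by the following operations, where
$i,j\in\{1,\dots,k\}$ are distinct colours: add an isolated state of colour
$i$; add all transitions from the states of colour $i$ to those of colour
$j$; give all states of colour $i$ the colour $j$. This is the linear form of
directed clique-width~\cite{CO2000}.

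\subsection{Three equivalences}
Write $s\Rightarrow t$ if a possibly empty sequence of $\tau$-transitions
leads from $s$ to $t$.

\begin{definition}
Let $\mathcal R$ be a symmetric relation on the states of a system. It is a
\emph{strong}, \emph{branching} or \emph{weak bisimulation} if for all
$(s,t)\in\mathcal R$ and all transitions $s\xrightarrow{\alpha}s'$ the
respective condition holds:
\begin{enumerate}[label=(\alph*)]
\item $t\xrightarrow{\alpha}t'$ for some $t'$ with $(s',t')\in\mathcal R$;
\item either $\alpha=\tau$ and $(s',t)\in\mathcal R$, or
$t\Rightarrow t_1\xrightarrow{\alpha}t'$ for some $t_1,t'$ with
$(s,t_1),(s',t')\in\mathcal R$;
\item either $\alpha=\tau$ and $(s',t)\in\mathcal R$, or
$t\Rightarrow t_1\xrightarrow{\alpha}t_2\Rightarrow t'$ for some
$t_1,t_2,t'$ with $(s',t')\in\mathcal R$.
\end{enumerate}
We write $s\sim t$, $s\simeq t$ or $s\approx t$ if $(s,t)$ belongs to a
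strong, branching or weak bisimulation, respectively.
\end{definition}

These are equivalence relations~\cite{Milner1989,GW1996}. Clearly $s\sim t$
implies $s\simeq t$, which implies $s\approx t$, and on unlabelled systems
the three coincide. Applying (c) repeatedly gives the following property of
systems with actions $a$ and $\tau$:
\begin{equation}\label{eq:walk}
\parbox{0.82\linewidth}{if $s\approx t$ and a walk with exactly $\ell$
$a$-transitions leads from $s$ to $s'$, then a walk with exactly $\ell$
$a$-transitions leads from $t$ to some $t'\approx s'$.}
\end{equation}

For a state $s$ of an acyclic unlabelled system, define its \emph{value}
recursively by
\[
  \val(s)=\{\val(s'):s\to s'\}.
\]
This is a hereditarily finite set. The next lemma is well known;
see~\cite{Aczel1988}.

\begin{lemma}\label{lem:value}
In an acyclic unlabelled system, $s\sim t$ if and only if
$\val(s)=\val(t)$.
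\end{lemma}

\begin{proof}
Equality of values is a strong bisimulation. Conversely, if $s\sim t$, then
every successor of either state is bisimilar to a successor of the other. By
induction on the sum of the lengths of the longest walks from $s$ and from
$t$, these successors have equal values. Hence $\val(s)=\val(t)$.
\end{proof}

\subsection{Decision problems}
An instance of a bisimilarity problem is a system with two distinguished
states. Two systems are compared in their disjoint union. All three
equivalences can be decided in polynomial time~\cite{KS1990,GV1990}, so only
hardness has to be proved. Hardness refers to many-one reductions computable
in logarithmic space.

A \emph{circuit} is a sequence of gates, each of which is a constant or a
Boolean function of two earlier gates, not necessarily distinct. We use the
fact that deciding whether the last gate has value $1$ is $\PT$-complete,
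both when all nonconstant gates are NAND gates~\cite{Ladner1975} and when all
of them are AND or OR gates~\cite{Goldschlager1977}. In the second case the
circuit is \emph{monotone}.

\section{Planar systems}\label{sec:planar}

For $m\ge1$ and bits $x_1,\dots,x_m$, let $\nae(x_1,\dots,x_m)$ be $0$ if the
bits are all equal and $1$ otherwise. Then
\begin{equation}\label{eq:nae}
  \nae(x,0)=x,\qquad \nae(x,y)=x\oplus y,\qquad
  \nae(x,y,1)=\neg(x\wedge y).
\end{equation}

\subsection{Two sets for each layer}
Put $f_0=\emptyset$ and $t_0=\{\emptyset\}$, and let
\[
  f_{k+1}=\bigl\{\{f_k\},\{t_k\}\bigr\},\qquad
  t_{k+1}=\bigl\{\{f_k\},\{t_k\},\{f_k,t_k\}\bigr\}.
\]
If $f_k\ne t_k$, then $\{f_k,t_k\}$ is not a singleton, so
$f_{k+1}\ne t_{k+1}$. Thus $f_k\ne t_k$ for all $k$. We write $[0]_k=f_k$
and $[1]_k=t_k$.

\begin{lemma}\label{lem:gate}
For all $k\ge0$, $m\ge1$ and bits $x_1,\dots,x_m$,
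\[
  \bigl\{\{f_k\},\ \{t_k\},\ \{[x_1]_k,\dots,[x_m]_k\}\bigr\}
  =[\nae(x_1,\dots,x_m)]_{k+1}.
\]
\end{lemma}

\begin{proof}
If the bits are all equal, the third member on the left repeats one of the
first two. Otherwise it is $\{f_k,t_k\}$.
\end{proof}

We define unlabelled systems $\Lambda_k$ with distinguished states $F_k$ and
$T_k$. The system $\Lambda_0$ consists of the transition $T_0\to F_0$. To
obtain $\Lambda_{k+1}$, add to $\Lambda_k$ seven states
$F_{k+1},T_{k+1},p_k,q_k,p'_k,q'_k,m_k$ and the transitions
\[
\begin{gathered}
  F_{k+1}\to p_k\to F_k,\qquad F_{k+1}\to q_k\to T_k,\qquad
  T_{k+1}\to p'_k\to F_k,\qquad T_{k+1}\to q'_k\to T_k,\\
  T_{k+1}\to m_k,\qquad m_k\to F_k,\qquad m_k\to T_k;
\end{gathered}
\]
see Figure~\ref{fig:step}. A plane drawing of an acyclic system is
\emph{bimodal} if at each state the incoming transitions are consecutive in
the cyclic order. This condition is automatic at a state with at most one
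incoming or at most one outgoing transition.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.5pt}]
  \filldraw[fill=black!10] (-1.8,0) to[bend left=20] (1.8,0)
     to[bend left=20] (-1.8,0);
  \node at (0,0) {$\Lambda_k$};
  \node[v,label=left:$F_k$] (F) at (-1.8,0) {};
  \node[v,label=right:$T_k$] (T) at (1.8,0) {};
  \node[v,label=left:$p_k$] (p) at (-1.8,1) {};
  \node[v,label=right:$q_k$] (q) at (1.8,1) {};
  \node[v,label=above:$F_{k+1}$] (FF) at (0,1.5) {};
  \node[v,label=below right:$m_k$] (m) at (0,-1.1) {};
  \node[v,label=left:$p'_k$] (pp) at (-1.8,-1.6) {};
  \node[v,label=right:$q'_k$] (qq) at (1.8,-1.6) {};
  \node[v,label=below:$T_{k+1}$] (TT) at (0,-2.2) {};
  \foreach \x/\y in {FF/p,FF/q,p/F,q/T,TT/pp,TT/qq,TT/m,pp/F,qq/T,m/F,m/T}
     \draw[->] (\x)--(\y);
\end{tikzpicture}
\caption{The step from $\Lambda_k$ to $\Lambda_{k+1}$.}
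\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:reference}
The system $\Lambda_k$ is acyclic, has $7k+2$ states, and has out-degree at
most three and in-degree at most four. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\val(F_k)=f_k$ and $\val(T_k)=t_k$.
\item $\Lambda_k$ has a bimodal drawing in a closed disc with $F_k$ and $T_k$
on the boundary.
\item $\Lambda_k$ has path-width at most three.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and (a) follow from the definition.

(b) This is clear for $k=0$. Deform the disc containing $\Lambda_k$ into a
lens with tips $F_k$ and $T_k$, and add the new states as in
Figure~\ref{fig:step}. The drawing lies in the disc bounded by the cycle
through $F_k,p_k,F_{k+1},q_k,T_k,q'_k,T_{k+1},p'_k$. For $k\ge1$, the
transitions leaving $F_k$ and $T_k$ lie inside the lens and those entering
them lie outside. The states $F_0$ and $T_0$ have at most one outgoing
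transition, and every new state has at most one incoming transition. So the
drawing is bimodal.

(c) Start with the bag $\{F_0,T_0\}$. For $j=0,\dots,k-1$ append the four
bags $\{F_j,T_j,T_{j+1},x\}$ with $x=m_j,p'_j,q'_j,p_j$ in this order,
followed by
\[
  \{T_j,T_{j+1},p_j,q_j\},\qquad \{F_{j+1},T_{j+1},p_j,q_j\}.
\]
Every edge lies in a bag, and the bags containing a given state are
consecutive.
\end{proof}

\subsection{Circuits drawn in rows}
A \emph{row circuit} consists of rows $0,\dots,h$, each a sequence of gates.
The gates of row $0$ are constants. A gate of row $k+1$ has one or two
\emph{inputs}, which are gates of row $k$, and at most one constant argument.
Its value is $\nae$ of the values of its inputs and of the constant, if there
is one. We require two things. Every gate is an input of at most two gates.
If $g$ comes before $g'$ in a row, then no input of $g$ comes after an input
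of $g'$.

\begin{lemma}\label{lem:rows}
It is $\PT$-hard to decide whether the last gate in the last row of a row
circuit has value $1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:nae}, a value can be copied to the next row. While all other
values are copied, we can carry out any one of the following moves on
neighbouring positions:
\begin{align*}
  (x)&\longmapsto(x,x),\\
  (x,y)&\longmapsto(x,\ x\oplus y,\ y)\longmapsto
     \bigl(x\oplus(x\oplus y),\ (x\oplus y)\oplus y\bigr)=(y,x),\\
  (x,y)&\longmapsto\bigl(\neg(x\wedge y)\bigr).
\end{align*}
Each move meets the two requirements.

Consider a NAND circuit with values $y_1,\dots,y_n$, whose constant gates are
listed first. They form row $0$. Suppose that the current row has the values
$(y_1,\dots,y_{i-1})$ and that $y_i=\neg(y_j\wedge y_l)$. Duplicate $y_j$ and
move the copy to the right end by interchanges. Do the same with $y_l$, and
apply the third move to the last two positions. The new row has the values
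$(y_1,\dots,y_i)$. This stage has $O(n)$ rows, whose wiring depends only on
$i$, $j$ and $l$. So the row circuit can be written out with a fixed number
of counters, and its last gate has the value $y_n$.
\end{proof}

\begin{proposition}\label{prop:planar}
From a row circuit with rows $0,\dots,h$ one can compute in logarithmic space
an acyclic unlabelled system $G$ and a state $s$ of $G$ with the following
properties. The system has out-degree at most three, in-degree at most four,
and a bimodal plane drawing. The state $s$ is strongly bisimilar to the state
$T_h$ of $\Lambda_h$ if and only if the last gate has value $1$.
\end{proposition}

\begin{proof}
We define a state $s_g$ for every gate $g$. If $g$ is in row $0$, take a new
copy of $\Lambda_0$, and let $s_g$ be its state $F_0$ or $T_0$ according as
$g$ is $0$ or $1$. If $g$ is in row $k+1$, take new states $s_g,c_g,d_g,d'_g$
and add transitions
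\begin{itemize}
\item from $s_g$ to $c_g$, $d_g$ and $d'_g$;
\item from $d_g$ to the state $F_k$ of a new copy of $\Lambda_k$;
\item from $d'_g$ to the state $T_k$ of a second new copy of $\Lambda_k$;
\item from $c_g$ to $s_{g'}$ for each input $g'$ of $g$;
\item if $g$ has the constant argument $0$ or $1$, from $c_g$ to the state
$F_k$ or $T_k$, respectively, of a third new copy of $\Lambda_k$.
\end{itemize}
This defines $G$. It has $O(h+1)$ states for each gate and can be written out
in logarithmic space. It is acyclic and satisfies the degree bounds.

By Lemmas~\ref{lem:gate} and~\ref{lem:reference}(a) and induction on $k$, a
gate $g$ of row $k$ with value $x$ satisfies $\val(s_g)=[x]_k$. Let $s$ be
the state of the last gate. Since $f_h\ne t_h$, Lemma~\ref{lem:value} shows
that $s\sim T_h$ exactly when this gate has value $1$.

To draw $G$, place the $i$th gate of row $k$ at the point $(i,k)$ and join
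each gate to its inputs by straight segments. By the second requirement on
row circuits, no two segments cross. Split each gate $g$ above row $0$ into
two adjacent points $c_g$ and $s_g$, where $c_g$ keeps the segments going
down and $s_g$ keeps those going up. The rest of $G$ consists of copies of
the systems $\Lambda_k$, each attached to a single point of this drawing,
directly or by a path. By Lemma~\ref{lem:reference}(b), each can be drawn
close to that point, in any chosen angle between its edges. Put the
transitions from $s_g$ to $d_g$ and $d'_g$ next to the one from $s_g$ to
$c_g$. Then the drawing is bimodal at $s_g$. Every other state at which
transitions were added has at most one incoming or at most one outgoing
transition.
\end{proof}

\subsection{Reducing the degree}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Lemma~\ref{lem:rows} and Proposition~\ref{prop:planar} give everything except
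the bound on the maximum degree. Let $K$ be the disjoint union of $G$ and
$\Lambda_h$, with its bimodal drawing. The drawing is explicit, so the cyclic
order at each state is available in logarithmic space.

For each state $v$ of $K$, add states $v',v'_1,v'_2$ and the transitions
$v'_1\to v'$, $v'_2\to v'$ and $v'\to v$. The transitions of $K$ that enter
$v$ form an interval of length at most four in the cyclic order. Divide it
into two intervals of length at most two, possibly empty, and redirect them
to $v'_1$ and $v'_2$. This can be done in a small neighbourhood of $v$, so
the new system $K'$ is planar. It is acyclic and has out-degree at most
three. Old states have degree at most four and new states have degree at most
three.

Define a map $\theta$ on hereditarily finite sets recursively by
\[
  \theta(x)=\bigl\{\,\{\{\theta(y)\}\}:y\in x\,\bigr\}.
\]
A state of value $x$ in $K$ has value $\theta(x)$ in $K'$. If
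$\theta(x)=\theta(x')$, then
$\{\theta(y):y\in x\}=\{\theta(y):y\in x'\}$, so $\theta$ is injective by
induction on the nesting depth. By Lemma~\ref{lem:value}, two old states are
bisimilar in $K'$ if and only if they are bisimilar in $K$.
\end{proof}

\section{Narrow systems}\label{sec:narrow}

\subsection{The construction}
Fix a monotone circuit with gates $1,\dots,n$. By appending the conjunction
of the last gate with itself, we may assume that $n$ is an AND gate. We
describe the circuit by \emph{rules}. A constant gate $i$ of value $1$ has
the rule $(i)$, and a constant gate of value $0$ has no rule. An AND gate $i$
with arguments $j\le k$ has the rule $(i;j,k)$. An OR gate $i$ with arguments
$j$ and $k$ has the rules $(i;j,j)$ and $(i;k,k)$. The first entry of a rule
is its \emph{head} and the others are its \emph{premises}. A gate is true if
and only if it is the head of a rule all of whose premises are true. Every
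rule $(i;j,k)$ satisfies
\begin{equation}\label{eq:order}
  1\le j\le k<i .
\end{equation}

For each rule $c$ take a directed path of $a$-transitions, of the form
\[
  s_c\xrightarrow{\ a^{i}\ }w_c\quad\text{if }c=(i),\qquad\quad
  s_c\xrightarrow{\ a^{i}\ }u_c\xrightarrow{\ a^{j+1}\ }v_c
     \xrightarrow{\ a^{k+1}\ }w_c\quad\text{if }c=(i;j,k),
\]
where $a^\ell$ stands for $\ell$ consecutive transitions. Let $B$ be the
disjoint union of these paths and one isolated state $z$. Let $S$ consist of
$z$ and all states $s_c$.

The states $u_c,v_c,w_c$ are \emph{marked}, and the other states of the paths
are \emph{plain}. The states $w_c$ are \emph{terminal}. For $c=(i;j,k)$, the
\emph{query} of $u_c$ is $j$ and the query of $v_c$ is $k$. If $x$ is a
nonterminal state of a path, let $x^+$ be the first marked state strictly
after $x$ on this path. The \emph{entry} of a rule $c$ is $e_c=s_c^+$.

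We complete $B$ in one of two ways.
\begin{enumerate}[label=(\Roman*)]
\item Add an $a$-transition from every marked state to every state of $S$.
\item Add a nonempty set of new states, the \emph{hub}, with
$\tau$-transitions that make it strongly connected. Give each marked state a
$\tau$-transition to some state of the hub, and give each state of $S$ an
incoming $a$-transition from some state of the hub.
\end{enumerate}
Let $H$ be any system obtained in this way. In case (I) we regard the hub as
empty. In both cases a plain state has exactly one outgoing transition, the
one on its path.

\subsection{Equivalent states}
Call a marked state \emph{good} if all queries at or after it on its path are
true gates. Terminal states are good. A gate is true if and only if it is the
head of a rule whose entry is good.

\begin{lemma}\label{lem:good}
Any two states of $H$ that are good or lie in the hub are branching
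bisimilar.
\end{lemma}

\begin{proof}
Define a map $\nu$ on the states as follows. Put $\nu(x)=*$ if $x$ is good or
lies in the hub. Put $\nu(x)=x$ if $x=z$ or if $x$ is marked and not good.
For a plain state $x$, put $\nu(x)=(\ell,\nu(x^+))$, where $\ell$ is the
number of transitions from $x$ to $x^+$. We show that the relation
$\nu(x)=\nu(y)$ is a branching bisimulation.

Two related plain states have one transition each, and their successors are
related. So it is enough to consider states $x,y$ with $\nu(x)=\nu(y)=*$. A
$\tau$-transition from $x$ ends in the hub, hence in a state related to $y$.

Let $x\xrightarrow{a}x'$. We claim that $\nu(x')=\nu(s)$ for some $s\in S$.
This is clear if $x'\in S$. Otherwise $x$ is a good nonterminal state and
$x'$ is the next state on its path. Let $j$ be the query of $x$. The state
$x^+$ is good, so $\nu(x')=(j,*)$. The gate $j$ is true, so some rule $d$
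with head $j$ has a good entry, and $\nu(s_d)=(j,*)$. This proves the claim.

In case (I) we have $y\xrightarrow{a}s$. In case (II) we have
$y\Rightarrow r\xrightarrow{a}s$ for a state $r$ of the hub, and
$\nu(r)=\nu(x)$. Either way the transition is answered.
\end{proof}

For the converse we need to recover gates from behaviour. Let $\|x\|$ be the
least number of $a$-transitions on a walk from $x$ to $z$. Then $\|z\|=0$,
and $\|x\|=1$ if $x$ is marked or lies in the hub. If $x$ is plain and $\ell$
transitions away from $x^+$, then $\|x\|=\ell+1$.

\begin{lemma}\label{lem:match}
The following hold in $H$.
\begin{enumerate}[label=(\alph*)]
\item If $x\approx y$, then $\|x\|=\|y\|$.
\item If $x$ and $y$ are plain and $x\approx y$, then $x^+\approx y^+$.
\item Let $x$ be a marked state with query $j$, and let $y$ be a marked state
that is terminal or has a query different from $j$. If $x\approx y$, then
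$x^+\approx e_d$ for some rule $d$ with head $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From every state other than $z$ there is a walk containing an
$a$-transition. By~\eqref{eq:walk}, no such state is weakly bisimilar to $z$.
Applying~\eqref{eq:walk} to walks ending in $z$ now gives $\|y\|\le\|x\|$,
and the reverse inequality follows by symmetry.

(b) By (a), the same number $\ell$ of transitions leads from $x$ to $x^+$ and
from $y$ to $y^+$. A walk from $y$ with exactly $\ell$ $a$-transitions ends
in $y^+$ or in the hub. Suppose that $x^+\not\approx y^+$.
Then~\eqref{eq:walk} shows that $x^+$ is weakly bisimilar to a state of the
hub, and by symmetry so is $y^+$. By Lemma~\ref{lem:good} these two states of
the hub are weakly bisimilar, a contradiction.

(c) Let $x'$ be the next state on the path of $x$. It is plain, with
$\|x'\|=j+1$ and $(x')^+=x^+$. There is a walk with one $a$-transition from
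$y$ to a state $y'\approx x'$. This $a$-transition starts at $y$ or in the
hub, so it ends in $S$ or at the next state on the path of $y$. None of these
states has an outgoing $\tau$-transition, so it ends at $y'$.

By (a) we have $\|y'\|=j+1$. This excludes $z$, and by the assumption on $y$
it excludes the next state on the path of $y$. Hence $y'=s_d$ for a rule $d$
with head $j$, and (b) gives $x^+\approx e_d$.
\end{proof}

\begin{proposition}\label{prop:sound}
If the entry of a rule is weakly bisimilar to a terminal state, then the head
of the rule is true.
\end{proposition}

\begin{proof}
We use induction on the head. A rule without premises has a true head, so
consider a rule $c=(i;j,k)$. All terminal states are weakly bisimilar by
Lemma~\ref{lem:good}, so the hypothesis gives $u_c\approx w_c$. By
Lemma~\ref{lem:match}(c) there is a rule $d$ with head $j$ such that
\begin{equation}\label{eq:first}
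  v_c\approx e_d .
\end{equation}
The query of $v_c$ is $k$. By~\eqref{eq:order}, the state $e_d$ is terminal
or has a query smaller than $j$, and $j\le k$. So
Lemma~\ref{lem:match}(c) applies to~\eqref{eq:first} as well. It gives a rule
$d'$ with head $k$ and $w_c\approx e_{d'}$. Since $k<i$, the gate $k$ is true
by induction.

It follows that $v_c$ is good, so $v_c\approx w_c$ by Lemma~\ref{lem:good}.
With~\eqref{eq:first} we obtain $e_d\approx w_c$, and the gate $j$ is true by
induction. Both premises of $c$ are true, and therefore so is $i$.
\end{proof}

\subsection{Proof of the theorems}
Since $n$ is an AND gate, there is exactly one rule $c$ with head $n$. By
Lemma~\ref{lem:good} and Proposition~\ref{prop:sound},
\begin{equation}\label{eq:gap}
  u_c\simeq w_c\ \text{ if gate $n$ is true},\qquad
  u_c\not\approx w_c\ \text{ if gate $n$ is false}.
\end{equation}
The system $B$ has $O(n^2)$ states. It can be written out in logarithmic
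space, and so can the two completions below.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
List the states of $B$ as $y_1,\dots,y_N$, taking one path after another,
each in its own order, and $z$ last. Use completion (II) with the hub
$r_1,\dots,r_N$ and $\tau$-transitions in both directions between $r_i$ and
$r_{i+1}$ for $1\le i<N$. Add $y_i\xrightarrow{\tau}r_i$ if $y_i$ is marked,
and $r_i\xrightarrow{a}y_i$ if $y_i\in S$. Every edge of the underlying graph
has the form $y_iy_{i+1}$, $r_ir_{i+1}$ or $y_ir_i$, so this graph is a
subgraph of the $2\times N$ grid. By~\eqref{eq:gap}, a relation that contains
$\simeq$ and is contained in $\approx$ holds between $u_c$ and $w_c$ if and
only if gate $n$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Use completion (I). The system has the stated form and is unlabelled,
so~\eqref{eq:gap} says that $u_c\sim w_c$ if and only if gate $n$ is true.

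For the bound on the width, let the \emph{final colour} of a state be $1$ if
it lies in $S$, $2$ if it is marked, and $3$ otherwise. Create $z$ with
colour $1$, and build the paths one after another. Create the first state of
a path with colour $4$. For each further state, create it with colour $5$,
add the transitions from colour $4$ to colour $5$, change colour $4$ to the
final colour of the one state that has it, and change colour $5$ to $4$. At
the end of the path change colour $4$ to $2$. When all paths are built, add
the transitions from colour $2$ to colour $1$.
\end{proof}

\begin{remark}
The cycles of silent steps in the proof of Theorem~\ref{thm:weak} serve only
to keep the degree small. If the hub is a single state without a loop, there
are no such cycles, and~\eqref{eq:gap} still holds. Deleting the hub then
leaves disjoint paths, so the underlying graph is again outerplanar and has
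path-width at most two.
\end{remark}

\section{Questions}\label{sec:questions}

Lemma~\ref{lem:gate} discards information by letting a set absorb a repeated
member, and for this it needs a state with three successors. With two
successors the map $x\mapsto\{x,y\}$ is injective for every fixed $y$, and
the construction breaks down.

\begin{question}
Is strong bisimilarity in $\NC$ on planar systems of out-degree at most two?
\end{question}

Both reductions also use that bisimilarity ignores how many successors have a
given behaviour. Taking these numbers into account gives colour refinement,
which is $\PT$-complete on general graphs~\cite{Grohe1999}.

\begin{question}
Can the stable partition of colour refinement be computed in $\NC$ on planar
graphs, or on graphs of bounded clique-width?
\end{question}

\end{document}
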